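\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rk}{\mathcal{R}}
\newcommand{\Dv}{\mathcal{D}}
\newcommand{\OU}{\mathsf{N}}
\newcommand{\ND}{\mathcal{N}}
\newcommand{\Cadm}{\mathsf{C}}
\newcommand{\CP}{\mathsf{P}}
\newcommand{\FI}{\mathsf{J}}
\newcommand{\KL}{\mathcal{K}}
\newcommand{\Ab}{\bar{A}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmax}{argmax}

\title{Stochastic linearity and the admissibility constant\\ of penalized least squares}
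\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note asks by how much a convex-constrained or convex-penalized least squares estimator of a Gaussian mean can be improved at all parameter values at once.
Chatterjee showed that the risk cannot be multiplied by less than a universal constant $\Cadm^{*}$.
Chen, Guntuboyina and Zhang extended this to penalized estimators and proved $6.05\cdot 10^{-6}\le \Cadm^{*}\le 1/2$.
We prove $\Cadm^{*}\ge 3/10$, which reduces the ratio of the two bounds from about $80\,000$ to $5/3$.
For boxes and balls with separable or radial penalties we obtain the exact constant $1/2$.
For penalties without constraints the constant is at least $2/3$, so the worst case requires a constraint.
The approach extends to non-Gaussian noise, where the constant depends only on the product of the Poincar\'e constant and the Fisher information, and this dependence has the optimal order.
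The proofs use linearity of the log-likelihood in the noise and need no smoothness of the penalty.
All bounds are finite sample and dimension free.
Whether $\Cadm^{*}=1/2$ in full generality remains open.
\end{abstract}

\noindent\emph{AMS Subject Classification:} Primary 62C15. Secondary 62J07, 62F30.

\noindent\emph{Keywords:} penalized MLE, convex constraint, admissibility, Bayes risk, parametric bootstrap

\tableofcontents

\section{Introduction}

This paper studies how far a \emph{penalized maximum likelihood estimator} (pMLE) can be from being \emph{admissible}.

We observe $Y=\theta+\xi\in\R^{p}$. The parameter $\theta$ belongs to a known closed convex set $\Theta$, and the noise $\xi$ is standard Gaussian unless stated otherwise.
For a convex penalty $f$ on $\Theta$, the pMLE is
\begin{equation}\label{pMLE}
 T(Y)=\argmax_{\eta\in\Theta}\Bigl\{\langle Y,\eta\rangle-\tfrac12\|\eta\|^{2}-f(\eta)\Bigr\}.
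\end{equation}
The choice $f=0$ gives the least squares estimator (LSE), the projection of $Y$ on $\Theta$.
The risk of an estimator $d\colon\R^{p}\to\R^{p}$ is $\Rk_{d}(\theta)=\E\|d(\theta+\xi)-\theta\|^{2}$.
Define the \emph{admissibility constant}
\[
 \Cadm(\Theta,f)=\inf_{d}\,\sup_{\theta\in\Theta}\frac{\Rk_{d}(\theta)}{\Rk_{T}(\theta)}\ \le\ 1 .
\]
If $c<\Cadm(\Theta,f)$, then no estimator satisfies $\Rk_{d}\le c\,\Rk_{T}$ on the whole of $\Theta$.
The \emph{universal constant} $\Cadm^{*}$ is the infimum of $\Cadm(\Theta,f)$ under Gaussian noise over all $p$, all $\Theta$, and all convex $f$ bounded from below.
Some condition of this kind is needed, because a linear penalty on $\R^{p}$ adds an arbitrarily large constant bias.

\subsection{Classical theory}

The LSE is inadmissible already for $\Theta=\R^{p}$ and $p\ge3$; see \citet{St56}.
Under a convex constraint, its maximal risk can exceed the minimax risk by an unbounded factor; see \citet{Ch14}, and \citet{BM93} for related earlier examples.
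Nevertheless, Theorem~1.4 of \citet{Ch14} states that $\Cadm(\Theta,0)$ is bounded from below by a universal positive number.
\citet{CGZ17} extended this to convex penalties and obtained
\begin{equation}\label{CGZ}
 6.05\cdot10^{-6}\ \le\ \Cadm^{*}\ \le\ 1/2 ,
\end{equation}
leaving the value of $\Cadm^{*}$ open.
\citet{KPR23} gave a fixed point proof of an admissibility theorem of this type. They also showed that the variance of the LSE is at most a constant times the minimax risk.
We know of no improvement of \eqref{CGZ}.

\subsection{Challenges and aims}

\subsubsection{Size of the constant}
The lower bound in \eqref{CGZ} allows a competitor that is a hundred thousand times more accurate than the pMLE at every $\theta$.
The existing proofs combine concentration of the loss with Fano-type arguments, and each step costs a large factor.
We aim at a bound close to the truth.

\subsubsection{Constraints versus penalties}
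The example behind the upper bound in \eqref{CGZ} is a short interval.
It is natural to ask whether a penalty without any constraint, such as the lasso, can be equally bad.

\subsubsection{Non-Gaussian noise}
The estimator \eqref{pMLE} is also used when the Gaussian likelihood is misspecified.
We want to identify which properties of the noise determine the constant.

\subsection{Setup and main steps}

\subsubsection{Stochastic linearity}
Our model is stochastically linear in the sense of \citet{Sp22}.
If the noise enters the log-likelihood linearly, the pMLE maximizes a fixed concave function after a random linear perturbation.
The estimator and the maximal value are then deterministic functions of this perturbation, and the variance is governed by a sub-projector whose trace is the \emph{effective dimension}.
That paper adds smoothness and a small effective dimension to obtain Fisher and Wilks expansions; it does not treat admissibility.

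We have neither assumption at our disposal. Instead, we average the maximal value over the noise.
This gives a smooth convex function whose gradient is the mean of the pMLE and whose Hessian is a sub-projector.
The Bregman remainder of this function is kept exactly, and no expansion is needed.

\subsubsection{Bias and variance along the bootstrap chain}
Consider the iterated parametric bootstrap $\theta_{k+1}=T(\theta_{k}+\xi_{k})$.
The averaged maximal value provides a Lyapunov function for this chain.
As a result, the squared bias of the pMLE is on average at most its variance along the chain.
We use the occupation measure of the chain as a prior.
Bootstrap chains are used for bias reduction in \citet{Ko22}, and a different Markov chain is linked to admissibility in \citet{Ea92}.

\subsubsection{Lower bound for a competitor}
Given $\theta_{k}$, the point $\theta_{k+1}$ is a $1$-Lipschitz image of the noise.
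A Cram\'er--Rao argument shows that no estimator can explain more than half of its variance. This already gives $\Cadm^{*}\ge1/4$.
One half is reached only when the sub-projector is large, and then the Bregman remainder reduces the bias. Balancing the two effects gives $3/10$.

\medskip
The results can be summarized as follows; $\kappa$ is defined in Section~\ref{Scond} and equals one for standard Gaussian noise.
\begin{center}
\begin{tabular}{llll}
\hline
class & lower bound & upper bound & reference\\
\hline
all $(\Theta,f)$ & $3/10$ & $1/2$ & Theorem~\ref{Tmain}\\
$\Theta=\R^{p}$ & $2/3$ & $1$ & Theorem~\ref{Tfree}\\
boxes and balls & $1/2$ & $1/2$ & Theorem~\ref{Tblock}\\
general noise & $1/\{2(1+\kappa)\}$ & $4/(1+\kappa)$ & Theorem~\ref{Tnoise}, Section~\ref{Snoise}\\
\hline
\end{tabular}
\end{center}
We do not determine $\Cadm^{*}$ exactly. Remark~\ref{Ropen} describes what is missing.

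Section~\ref{Sprop} collects the properties of the pMLE and constructs the priors.
Section~\ref{Slower} proves the main lower bounds, Section~\ref{Sfree} treats penalties without constraints, and Section~\ref{Sex} specializes to examples.
The appendix contains the auxiliary statements.

\section{Properties of the pMLE}\label{Sprop}

\subsection{Conditions}\label{Scond}

The following condition is assumed throughout.
\begin{description}
\item[$(\mathcal{C})$] \emph{The set $\Theta\subseteq\R^{p}$ is closed, convex, and has more than one point. The penalty $f\colon\Theta\to\R$ is convex, lower semicontinuous, and bounded from below.}
\end{description}
Adding a constant to $f$, we take $f\ge0$.
For the noise we use one of two conditions.
\begin{description}
\item[$(Z)$] \emph{The noise is standard Gaussian; we then write $Z$ for $\xi$.}
\item[$(\xi)$] \emph{It holds $\E\xi=0$ and $\E\|\xi\|^{2}<\infty$, and $\xi$ has a positive locally Lipschitz density $\rho$. For some constants $\FI,\CP$,
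\[
 \E\langle\nabla\log\rho(\xi),e\rangle^{2}\le\FI,\qquad \Var h(\xi)\le\CP\,\E\|\nabla h(\xi)\|^{2}
\]
for all unit vectors $e$ and all Lipschitz functions $h$. We set $\kappa=\CP\FI$.}
\end{description}
Condition $(Z)$ implies $(\xi)$ with $\CP=\FI=\kappa=1$.

\subsection{The maximal value as a function of the perturbation}

Define
\[
 \varphi(y)=\max_{\eta\in\Theta}\Bigl\{\langle y,\eta\rangle-\tfrac12\|\eta\|^{2}-f(\eta)\Bigr\},
 \qquad
 \psi(y)=\tfrac12\|y\|^{2}-\varphi(y)=\min_{\eta\in\Theta}\Bigl\{\tfrac12\|y-\eta\|^{2}+f(\eta)\Bigr\}.
\]
We use the following standard facts; see \citet{Mo65}.
Both functions are convex and differentiable, $\psi\ge0$, $\nabla\varphi=T$, and
\begin{equation}\label{firm}
 \|T(y)-T(y')\|^{2}\le\langle T(y)-T(y'),y-y'\rangle .
\end{equation}
Hence $T$ is $1$-Lipschitz. Its Jacobian exists almost everywhere, is symmetric, and satisfies $0\le\nabla T\le I$.
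The range of $T$ contains the relative interior of $\Theta$.

For a fixed $\theta$, write $\theta^{+}=T(\theta+\xi)\in\Theta$ and
\begin{align*}
 t(\theta)&=\E\theta^{+}, & V(\theta)&=\E\|\theta^{+}-t(\theta)\|^{2},\\
 \Phi(\theta)&=\E\varphi(\theta+\xi), & u(\theta)&=\E\psi(\theta+\xi).
\end{align*}
Then $\Rk_{T}(\theta)=\|t(\theta)-\theta\|^{2}+V(\theta)$ and $V(\theta)\le\E\|T(\theta+\xi)-T(\theta)\|^{2}\le\E\|\xi\|^{2}$.
The functions $\Phi$ and $u$ are convex, $\nabla\Phi=t$, and
\begin{equation}\label{udef}
 u(\theta)=\tfrac12\|\theta\|^{2}+\tfrac12\E\|\xi\|^{2}-\Phi(\theta)\ \ge\ 0 .
\end{equation}
Finally, introduce the expected Bregman remainder
\[
 \Dv(\theta)=\E\bigl\{\Phi(\theta^{+})-\Phi(\theta)-\langle t(\theta),\theta^{+}-\theta\rangle\bigr\}\ \ge\ 0 .
\]

\subsection{Bias and variance}

The next identity expresses the risk through the variance, up to a term that telescopes along the bootstrap chain.

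\begin{proposition}\label{Pid}
Assume $(\xi)$. For every $\theta$,
\begin{equation}\label{identity}
 \tfrac12\Rk_{T}(\theta)=V(\theta)-\Dv(\theta)+u(\theta)-\E u(\theta^{+}).
\end{equation}
\end{proposition}

\begin{proof}
Write $t=t(\theta)$. By the definitions,
\[
 \tfrac12\E\|\theta^{+}\|^{2}-\tfrac12\|\theta\|^{2}=\langle\theta,t-\theta\rangle+\tfrac12\Rk_{T}(\theta),
 \qquad
 \E\Phi(\theta^{+})-\Phi(\theta)=\langle t,t-\theta\rangle+\Dv(\theta).
\]
Subtracting and using \eqref{udef} gives $\E u(\theta^{+})-u(\theta)=-\|t-\theta\|^{2}+\frac12\Rk_{T}(\theta)-\Dv(\theta)$.
It remains to substitute $\|t-\theta\|^{2}=\Rk_{T}(\theta)-V(\theta)$.
\end{proof}

\subsection{Bootstrap priors}

Now we reduce the global problem to an inequality for one bootstrap step.
In $\E\Rk_{d}(\theta^{+})$, the parameter $\theta^{+}$ is drawn first and is then observed with fresh noise.

\begin{proposition}\label{Pred}
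Assume $(\xi)$. Suppose that, for some $c>0$,
\begin{equation}\label{onestep}
 \E\Rk_{d}(\theta^{+})\ \ge\ 2c\,\{V(\theta)-\Dv(\theta)\}
\end{equation}
for all $\theta\in\Theta$ and all estimators $d$. Then $\Cadm(\Theta,f)\ge c$.
\end{proposition}

\begin{proof}
Fix $\theta_{0}\in\Theta$ and let $\theta_{k+1}=T(\theta_{k}+\xi_{k})$, where the $\xi_{k}$ are independent copies of $\xi$.
As $T$ is Lipschitz, each $\theta_{k}$ has a finite second moment. Hence $\E\Rk_{T}(\theta_{k})$ and $\E u(\theta_{k})$ are finite.

Sum \eqref{identity} over $k=0,\dots,K$ and use $u\ge0$.
Then apply \eqref{onestep} to the terms with $k<K$, and $V-\Dv\le\E\|\xi\|^{2}$ to the last one:
\[
 \sum_{k=1}^{K}\E\Rk_{T}(\theta_{k})
 \le 2\sum_{k=0}^{K}\E\{V(\theta_{k})-\Dv(\theta_{k})\}+2u(\theta_{0})
 \le \frac1c\sum_{k=1}^{K}\E\Rk_{d}(\theta_{k})+2\E\|\xi\|^{2}+2u(\theta_{0}).
\]
Suppose that $\Rk_{d}\le c'\Rk_{T}$ on $\Theta$ for some $c'<c$. Then
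\[
 (1-c'/c)\,K\,\inf_{\Theta}\Rk_{T}\ \le\ 2\E\|\xi\|^{2}+2u(\theta_{0})
\]
for every $K$. This is impossible, because $\inf_{\Theta}\Rk_{T}>0$ by Lemma~\ref{Lpos}.
\end{proof}

\subsection{The sub-projector and the Bregman remainder}\label{Ssub}

In this subsection we assume $(Z)$ and fix $\theta$. Define
\[
 g(z)=T(\theta+z),\qquad A(z)=\nabla g(z),\qquad \Ab=\E A(Z)=\nabla^{2}\Phi(\theta).
\]
Then $0\le\Ab\le I$.
For the quadratic penalty $f(\eta)=\|G\eta\|^{2}/2$ on $\R^{p}$, it holds $\Ab=(I+G^{2})^{-1}$, and $\tr\Ab$ is the effective dimension of \citet{Sp22}.

Choose an orthonormal basis in which $\Ab=\diag(c_{1},\dots,c_{p})$.
Gaussian integration by parts gives $\E g(Z)Z^{\top}=\Ab$. Therefore, with $t=t(\theta)$,
\begin{equation}\label{chaos}
 g_{j}(z)=t_{j}+c_{j}z_{j}+r_{j}(z),
\end{equation}
where $r_{j}$ contains only Hermite polynomials of degree at least two; see Section~\ref{SHerm}.
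Denote $s_{j}=\E r_{j}^{2}(Z)$.

\begin{lemma}\label{Lsub}
It holds
\begin{equation}\label{sj}
 V(\theta)=\sum_{j}(c_{j}^{2}+s_{j}),\qquad 0\le s_{j}\le\frac{c_{j}(1-c_{j})}{2},
\end{equation}
and
\begin{equation}\label{Dlow}
 \Dv(\theta)\ \ge\ \sum_{j}c_{j}\Bigl(\sqrt{1+c_{j}^{2}}-1\Bigr)\ \ge\ \frac25\sum_{j}c_{j}^{3}.
\end{equation}
\end{lemma}

\begin{proof}
The formula for $V(\theta)$ follows from \eqref{chaos}. By \eqref{high} and $A^{2}\le A$,
\[
 c_{j}^{2}+2s_{j}\le c_{j}^{2}+\E\|\nabla r_{j}\|^{2}=\E\|\nabla g_{j}\|^{2}=\E(A^{2})_{jj}\le c_{j},
\]
which proves \eqref{sj}.

Let $Z'$ be an independent copy of $Z$. By definition,
\[
 \Dv(\theta)=\E\varphi(g(Z)+Z')-\Phi(\theta)-\|t\|^{2}+\langle t,\theta\rangle .
\]
Put $\beta_{j}=(1+c_{j}^{2})^{-1/2}$, $\alpha_{j}=c_{j}\beta_{j}$, and $Z''_{j}=\alpha_{j}Z_{j}+\beta_{j}Z'_{j}$.
The vector $Z''$ is standard Gaussian. Convexity of $\varphi$ yields
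\[
 \varphi(g(Z)+Z')\ \ge\ \varphi(\theta+Z'')+\bigl\langle g(Z''),\,g(Z)-\theta+Z'-Z''\bigr\rangle .
\]
Here $\E\varphi(\theta+Z'')=\Phi(\theta)$ and $\E g(Z'')=t$.
Integration by parts gives $\E\langle g(Z''),Z'-Z''\rangle=\sum_{j}c_{j}(\beta_{j}-1)$.
By \eqref{Mehler} and \eqref{chaos}, $\E\langle g(Z''),g(Z)\rangle\ge\|t\|^{2}+\sum_{j}\alpha_{j}c_{j}^{2}$.
Hence
\[
 \Dv(\theta)\ \ge\ \sum_{j}\bigl(\alpha_{j}c_{j}^{2}+\beta_{j}c_{j}-c_{j}\bigr)=\sum_{j}c_{j}\Bigl(\sqrt{1+c_{j}^{2}}-1\Bigr).
\]
Each summand equals $c_{j}^{3}/\bigl(1+\sqrt{1+c_{j}^{2}}\bigr)$, and $1+\sqrt2<5/2$.
\end{proof}

\section{Lower bounds for an arbitrary estimator}\label{Slower}

This section verifies \eqref{onestep}.
The arguments are of van Trees type; cf.\ \citet{GL95} and \citet{ALPC19}.
The law of $\theta^{+}$ is typically singular, so we differentiate with respect to the noise that generates $\theta^{+}$.

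\subsection{Reduction to one coordinate}

Fix $\theta$, an orthonormal basis, and an index $j$. Let $g(z)=T(\theta+z)$ and $A=\nabla g$.
With $\xi'$ an independent copy of $\xi$, it holds $\E\Rk_{d}(\theta^{+})=\sum_{j}B_{j}$ for
\[
 B_{j}=\E\bigl\{d_{j}(g(\xi)+\xi')-g_{j}(\xi)\bigr\}^{2}.
\]
If $B_{j}<\infty$, the truncations of $d_{j}$ converge to $d_{j}$ in mean square.
It is therefore enough to bound $B_{j}$ from below for bounded $d_{j}$. Define
\[
 b(\eta)=\E d_{j}(\eta+\xi'),\qquad v(\eta)=\Var d_{j}(\eta+\xi'),\qquad h(z)=b(g(z)).
\]
Under $(\xi)$, the gradient $\nabla\rho$ is integrable. Thus $b$ has a bounded continuous gradient, and
\[
 \nabla b(\eta)=-\Cov\bigl\{d_{j}(\eta+\xi'),\nabla\log\rho(\xi')\bigr\}.
\]
The function $h$ is Lipschitz. Conditioning on $\xi$, the Cauchy--Schwarz inequality, and the chain rule give
\begin{equation}\label{CR}
 B_{j}=\E(g_{j}-h)^{2}(\xi)+\E v(g(\xi)),\qquad
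 \|\nabla b\|^{2}\le\FI\,v,\qquad
 \nabla h=A\,\nabla b(g)\ \text{ a.e.}
\end{equation}

\subsection{General noise}

\begin{theorem}\label{Tnoise}
Assume $(\mathcal{C})$ and $(\xi)$. For all $\theta$ and all $d$,
\begin{equation}\label{VT}
 \E\Rk_{d}(\theta^{+})\ \ge\ \frac{V(\theta)}{1+\kappa}\,.
\end{equation}
Consequently, $\Cadm(\Theta,f)\ge 1/\{2(1+\kappa)\}$.
\end{theorem}

\begin{proof}
Let $\sigma^{2}=\Var g_{j}(\xi)$ and $\tau^{2}=\Var h(\xi)$.
The Poincar\'e inequality, $\|A\|\le1$, and \eqref{CR} imply $\tau^{2}\le\kappa\,\E v(g(\xi))$. Therefore
\[
 B_{j}\ \ge\ (\sigma-\tau)^{2}+\tau^{2}/\kappa\ \ge\ \sigma^{2}/(1+\kappa).
\]
Summing over $j$ proves \eqref{VT}.
As $\Dv\ge0$, Proposition~\ref{Pred} applies with $2c=1/(1+\kappa)$.
\end{proof}

As a by-product, we obtain the best constant in the comparison of variance and minimax risk from \citet{KPR23}.

\begin{corollary}
Under $(\mathcal{C})$ and $(Z)$,
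\[
 \sup_{\theta\in\Theta}V(\theta)\ \le\ 2\,\inf_{d}\sup_{\theta\in\Theta}\Rk_{d}(\theta),
\]
and the factor $2$ cannot be reduced.
\end{corollary}

\begin{proof}
The bound follows from \eqref{VT}, since $\theta^{+}\in\Theta$.
For sharpness, let $f=0$ and let $\Theta$ be the centered ball of radius $\sqrt p$.
Then $V(0)=\E\min(\|Z\|^{2},p)=p-O(\sqrt p)$, while the estimator $Y/2$ has risk at most $p/2$ on $\Theta$.
\end{proof}

\subsection{Gaussian noise}

Now we state the main result.

\begin{theorem}\label{Tmain}
Assume $(\mathcal{C})$ and $(Z)$. For every estimator $d$,
\[
 \sup_{\theta\in\Theta}\frac{\Rk_{d}(\theta)}{\Rk_{T}(\theta)}\ \ge\ \frac{3}{10}\,.
\]
In particular, $3/10\le\Cadm^{*}\le1/2$.
\end{theorem}

\begin{proof}
Fix $\theta$ and use the basis of Section~\ref{Ssub}.
Fix $j$, and write $c,s,r$ for $c_{j},s_{j},r_{j}$. All functions below are evaluated at $Z$.

Let $\OU$ be the Ornstein--Uhlenbeck operator from Section~\ref{SHerm}, and let $U$ belong to its domain.
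We apply the inequality $\|x\|^{2}\ge2\langle x,w\rangle-\|w\|^{2}$ to both terms of $B_{j}$ in \eqref{CR}.
By \eqref{parts} and symmetry of $A$,
\begin{align*}
 \E(g_{j}-h)^{2}&\ \ge\ 2\,\E(g_{j}-h)\,\OU U-\E(\OU U)^{2}
 \ =\ 2\,\E\langle\nabla g_{j}-\nabla h,\nabla U\rangle-\E(\OU U)^{2},\\
 \E v(g)&\ \ge\ \E\|\nabla b(g)\|^{2}\ \ge\ 2\,\E\langle\nabla h,\nabla U\rangle-\E\|A\nabla U\|^{2}.
\end{align*}
The terms with $h$ cancel in the sum. In view of $A^{2}\le A$, we obtain
\begin{equation}\label{Bj}
 B_{j}\ \ge\ 2\,\E\langle\nabla g_{j},\nabla U\rangle-\E(\OU U)^{2}-\E\langle A\nabla U,\nabla U\rangle .
\end{equation}

Take $U=\gamma z_{j}+U_{0}$ with $\OU U_{0}=\lambda r$, where $\gamma,\lambda$ are real and $U_{0}$ contains only degrees at least two.
Then $\E\nabla U_{0}=0$ and
\[
 \E\langle\nabla g_{j},\nabla U_{0}\rangle=\lambda s,\qquad
 \E\langle\nabla g_{j},\nabla U\rangle=\gamma c+\lambda s,\qquad
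 \E(\OU U)^{2}=\gamma^{2}+\lambda^{2}s .
\]
By symmetry, the $j$th column of $A$ equals $\nabla g_{j}$. Together with $A\le I$ and \eqref{high}, this gives
\[
 \E\langle A\nabla U,\nabla U\rangle
 \ \le\ \gamma^{2}c+2\gamma\lambda s+\E\|\nabla U_{0}\|^{2}
 \ \le\ \gamma^{2}c+2\gamma\lambda s+\lambda^{2}s/2 .
\]
Thus \eqref{Bj} becomes
\[
 B_{j}\ \ge\ 2\gamma c-\gamma^{2}(1+c)+\bigl\{2(1-\gamma)\lambda-\tfrac32\lambda^{2}\bigr\}s .
\]
Choose $\gamma=c/2$ and $\lambda=2(1-\gamma)/3$. By \eqref{sj} and Lemma~\ref{Lelem},
\[
 B_{j}\ \ge\ \frac{c^{2}(3-c)}{4}+\frac23\Bigl(1-\frac c2\Bigr)^{2}s
 \ \ge\ \frac35\Bigl(c^{2}+s-\frac25c^{3}\Bigr).
\]
Summing over $j$ and using Lemma~\ref{Lsub} yields $\E\Rk_{d}(\theta^{+})\ge\frac35\{V(\theta)-\Dv(\theta)\}$.
The lower bound now follows from Proposition~\ref{Pred}.
The upper bound is from \eqref{CGZ}; its proof is recalled in Section~\ref{Sblock}.
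\end{proof}

\section{Penalization without constraints}\label{Sfree}

If $\Theta=\R^{p}$, a different prior gives a constant larger than $1/2$.
We choose the prior whose marginal law of $Y$ is closest to the normalized maximum likelihood density $\propto e^{-\psi}$ of \citet{Sh87}.
Comparing estimators through marginal densities goes back to \citet{Br71}.

\begin{theorem}\label{Tfree}
Assume $(\mathcal{C})$ and $(Z)$ with $\Theta=\R^{p}$. Then $\Cadm(\Theta,f)\ge2/3$.
\end{theorem}

\begin{proof}
\emph{The prior.}
Fix $\varepsilon\in(0,1)$ and define the probability density $q(y)\propto\exp\{-\psi(y)-\varepsilon\|y\|^{2}/2\}$.
For a prior $\pi$, let $p_{\pi}$ be the density of $\theta+Z$ with $\theta\sim\pi$.
Minimize the Kullback--Leibler divergence $\KL(p_{\pi},q)$ over $\pi$. It is finite when $\pi$ is a point mass.
Along a minimizing sequence the laws $p_{\pi}$ are tight, and hence so are the priors.
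By weak lower semicontinuity, a minimizer $\pi$ exists.
It has a finite second moment, because $\int e^{\varepsilon\|y\|^{2}/4}q(y)\,dy<\infty$.

Write $\log p_{\pi}(y)=M(y)-\|y\|^{2}/2+\mathrm{const}$ with
\[
 M(y)=\log\int e^{\langle y,\eta\rangle-\|\eta\|^{2}/2}\,\pi(d\eta).
\]
This function is smooth and convex, and $|M|$ grows at most quadratically. So its gradient grows at most linearly.
The gradient $m=\nabla M$ is the posterior mean and $\nabla m$ is the posterior covariance. Define
\[
 \bar m(\theta)=\E m(\theta+Z),\qquad S(\theta)=\E\nabla m(\theta+Z)=\E m(\theta+Z)Z^{\top}\ge0 .
\]
The Bayes risk $B=\int\Rk_{m}\,d\pi$ satisfies $B\le p$ and
\begin{equation}\label{Bayes}
 B=\int\tr S\,d\pi,\qquad
 B=\int\langle\theta,\theta-\bar m\rangle\,d\pi,\qquad
 B\ \ge\ \int\bigl(\|\bar m-\theta\|^{2}+\tr S^{2}\bigr)\,d\pi .
\end{equation}
The first formula is the expected trace of the posterior covariance, and the second follows from orthogonality of the posterior mean to its error.
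The third is the bias--variance decomposition combined with Bessel's inequality.

\emph{Optimality conditions.}
If $P^{*}$ minimizes $\KL(\cdot,Q)$ over a convex set of laws, then $\KL(P,Q)\ge\KL(P,P^{*})+\KL(P^{*},Q)$ for every $P$ in this set; see \citet{Cs75}.
Taking $P=\ND(\theta,I)$ shows that
\[
 \ell(\theta):=\E\log\frac{p_{\pi}}{q}(\theta+Z)\ \ge\ \KL(p_{\pi},q)=\int\ell\,d\pi,\qquad\theta\in\R^{p}.
\]
Therefore $\pi$-almost every $\theta$ is a global minimizer of the smooth function
\[
 \ell(\theta)=\E M(\theta+Z)-\Phi(\theta)+\varepsilon\|\theta\|^{2}/2+\mathrm{const}.
\]
At such points, with $\Ab=\nabla^{2}\Phi(\theta)$, the first and second order conditions read
\begin{equation}\label{KKT}
 t-\theta=\bar m-\theta+\varepsilon\theta,\qquad S\ \ge\ \Ab-\varepsilon I .
\end{equation}

\emph{Bias.}
Convexity and $u\ge0$ give $\langle\theta,\theta-t\rangle=\langle\theta,\nabla u(\theta)\rangle\ge-u(0)$.
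By \eqref{Bayes} and \eqref{KKT},
\[
 \varepsilon\int\|\theta\|^{2}d\pi=B-\int\langle\theta,\theta-t\rangle\,d\pi\ \le\ p+u(0).
\]
The ordered eigenvalues of $S\ge0$ are at least those of $\Ab$ minus $\varepsilon$. As $0\le\Ab\le I$, this implies $\tr S^{2}\ge\tr\Ab^{2}-2\varepsilon p$.
Expanding the square in \eqref{KKT} and using \eqref{Bayes} again,
\[
 \int\|t-\theta\|^{2}d\pi
 =\int\|\bar m-\theta\|^{2}d\pi-2\varepsilon B+\varepsilon^{2}\int\|\theta\|^{2}d\pi
 \ \le\ B-\int\tr\Ab^{2}d\pi+\varepsilon\{3p+u(0)\}.
\]

\emph{Variance.}
By \eqref{sj}, $V\le(\tr\Ab+\tr\Ab^{2})/2$. By \eqref{Bayes} and \eqref{KKT}, $\int\tr\Ab\,d\pi\le B+\varepsilon p$.
Adding the bounds for the bias and the variance gives
\[
 \int\Rk_{T}\,d\pi\ \le\ \tfrac32B+\varepsilon\{4p+u(0)\}.
\]
Now suppose that $\Rk_{d}\le c'\Rk_{T}$ on $\R^{p}$ with $c'<2/3$.
Then $B\le c'\int\Rk_{T}\,d\pi$, and so $(1-\frac32c')\inf\Rk_{T}\le\varepsilon\{4p+u(0)\}$.
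Letting $\varepsilon\to0$ contradicts Lemma~\ref{Lpos}.
\end{proof}

\begin{remark}
The theorem covers penalized regression under the prediction loss for any fixed design $X$.
Take for $\Theta$ the column space of $X$, which we identify with a Euclidean space by sufficiency, and put $f(\theta)=\min\{\operatorname{pen}(\beta)\colon X\beta=\theta\}$.
Thus no estimator improves the prediction risk of the lasso, the group lasso, or nuclear norm regression, with a fixed tuning parameter, by a factor below $2/3$ at every parameter value.
\end{remark}

\section{Examples}\label{Sex}

\subsection{Boxes and balls}\label{Sblock}

Here the constant can be found exactly. Consider the following structure.
\begin{description}
\item[$(\mathcal{B})$] \emph{The set $\Theta=\Theta_{1}\times\dots\times\Theta_{L}$ is compact and $f(\theta)=\sum_{l}f_{l}(\theta_{l})$. For each $l$, either $\Theta_{l}$ is an interval, or it is a centered Euclidean ball and $f_{l}$ is rotation invariant.}
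\end{description}
The proof compares the pMLE with a posterior sample, whose risk is twice the Bayes risk.
The same comparison underlies the distortion--perception trade-off; see \citet{BM18} and \citet{FMM21}.

\begin{theorem}\label{Tblock}
Assume $(\mathcal{C})$, $(Z)$, and $(\mathcal{B})$. Then $\Cadm(\Theta,f)\ge1/2$.
The infimum of $\Cadm(\Theta,f)$ over this class equals $1/2$.
\end{theorem}

\begin{proof}
For a product prior, both the Bayes risk and the average risk of $T$ are sums over the blocks.
It therefore suffices to find, for one block, a prior with $\int\Rk_{T}\,d\pi\le2B$, where $B$ is its Bayes risk.

The bootstrap chain is a Feller chain on a compact set, so it has an invariant law $\pi$.
For a ball, the chain commutes with rotations, and averaging makes $\pi$ rotation invariant.
Let $\theta\sim\pi$, $Y=\theta+Z$, and $m(Y)=\E(\theta\mid Y)$.
Then $T(Y)$ and $\theta$ have the same law. We claim that
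\begin{equation}\label{align}
 \E\langle T(Y),m(Y)\rangle\ \ge\ \E\langle\theta,m(Y)\rangle=\E\|m(Y)\|^{2}.
\end{equation}
Both $T$ and $m$ are gradients of convex functions.
For an interval they are nondecreasing in $Y$, and \eqref{align} is the rearrangement inequality.
For a ball, $T(y)=\tau(\|y\|)\,y/\|y\|$ and $m(y)=\mu(\|y\|)\,y/\|y\|$ with nonnegative nondecreasing $\tau$ and $\mu$.
Since $\|\theta\|$ has the law of $\tau(\|Y\|)$, rearrangement gives
\[
 \E\langle\theta,m(Y)\rangle\le\E\|\theta\|\,\mu(\|Y\|)\le\E\tau(\|Y\|)\,\mu(\|Y\|)=\E\langle T(Y),m(Y)\rangle .
\]
By \eqref{align},
\[
 \E\|T(Y)-\theta\|^{2}=2\E\|\theta\|^{2}-2\E\langle T(Y),m(Y)\rangle\le2\E\|\theta\|^{2}-2\E\|m(Y)\|^{2}=2B .
\]

For the upper bound we follow \citet{CGZ17} and take $\Theta=[-a,a]$ and $f=0$.
For every $\theta\in\Theta$, each of the events $T(Y)=a$ and $T(Y)=-a$ has probability at least $1/2-a$.
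Hence $\Rk_{T}(\theta)\ge(1-2a)(a^{2}+\theta^{2})$ for $a<1/2$.
The estimator $d=0$ has risk $\theta^{2}\le(a^{2}+\theta^{2})/2$. It remains to let $a\to0$.
\end{proof}

\begin{remark}\label{Ropen}
For compact $\Theta$, the structure $(\mathcal{B})$ is used only to prove \eqref{align}.
In general, $T$ is the optimal transport map from the law of $Y$ to the invariant law $\pi$, but it need not be aligned with $m$.
We expect that \eqref{align} still holds and that $\Cadm^{*}=1/2$. We have not been able to prove this.
\end{remark}

\subsection{Log-concave and correlated noise}\label{Snoise}

For independent Laplace coordinates, $(\xi)$ holds with $\kappa=4$, and Theorem~\ref{Tnoise} gives $\Cadm(\Theta,f)\ge1/10$ in every dimension.

Independence is not essential.
By the recent solution of the Kannan--Lov\'asz--Simonovits conjecture, every isotropic log-concave law satisfies the Poincar\'e inequality with a universal constant $\CP_{0}$; see \citet{BKL26}, \citet{BK26}, and the references therein.
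So, for isotropic log-concave noise with a positive density and Fisher information matrix at most $\FI I$,
\[
 \Cadm(\Theta,f)\ \ge\ \frac{1}{2(1+\CP_{0}\FI)}\,.
\]

The order $1/\kappa$ in Theorem~\ref{Tnoise} cannot be improved.
Let $p=2$, $\Theta=\{(x,x)\colon x\in\R\}$, $f=0$, and $\xi\sim\ND(0,\diag(1,1/\kappa))$ with $\kappa\ge1$.
Then $(\xi)$ holds with $\CP=1$ and $\FI=\kappa$.
The LSE has constant risk $(1+\kappa)/(2\kappa)$, while the weighted least squares estimator has constant risk $2/(1+\kappa)$.
Thus $\Cadm(\Theta,0)\le4\kappa/(1+\kappa)^{2}\le4/(1+\kappa)$.

\appendix

\section{Auxiliary results}

\subsection{Positivity of the risk}

\begin{lemma}\label{Lpos}
Under $(\mathcal{C})$ and $(\xi)$, it holds $\inf_{\Theta}\Rk_{T}>0$.
\end{lemma}

\begin{proof}
Suppose that $\Rk_{T}(\theta_{k})\to0$ for some $\theta_{k}\in\Theta$.
The maps $w_{k}(z)=T(\theta_{k}+z)-\theta_{k}$ are $1$-Lipschitz and tend to zero in $L^{2}(\rho)$.
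As $\rho$ is positive and continuous, they tend to zero uniformly on bounded sets.

Fix any point $a=T(x)$ of the range of $T$.
Write $\theta_{k}-a=\|\theta_{k}-a\|e_{k}$ with a unit vector $e_{k}$, and put $z_{k}=x-a-e_{k}$.
The $z_{k}$ are bounded, so $\delta_{k}=w_{k}(z_{k})\to0$.
Inequality \eqref{firm} at the points $\theta_{k}+z_{k}$ and $x$ reads
\[
 \langle\theta_{k}-a+\delta_{k},\,-e_{k}-\delta_{k}\rangle\ \ge\ 0 .
\]
Hence $\|\theta_{k}-a\|(1-\|\delta_{k}\|)\le\|\delta_{k}\|$, and $\theta_{k}\to a$.
Since $a$ was arbitrary, the range of $T$ is a single point.
But this range contains the relative interior of $\Theta$, which contradicts $(\mathcal{C})$.
\end{proof}

\subsection{Hermite expansions}\label{SHerm}

We recall some standard facts; see e.g.\ \citet{Ja97}, and \citet{HK95} for related variance inequalities.
Let $H_{\nu}$, $\nu\in\{0,1,\dots\}^{p}$, be the orthonormal Hermite polynomials, with degree $|\nu|=\sum_{j}\nu_{j}$.
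The Ornstein--Uhlenbeck operator acts by $\OU H_{\nu}=|\nu|H_{\nu}$.
Its domain consists of all $U=\sum_{\nu}U_{\nu}H_{\nu}$ with $\sum_{\nu}|\nu|^{2}U_{\nu}^{2}<\infty$.
For such $U$ and any Lipschitz function $w$,
\begin{equation}\label{parts}
 \E\langle\nabla w,\nabla U\rangle=\E\,w\,\OU U .
\end{equation}
Also $\E\|\nabla U\|^{2}=\sum_{\nu}|\nu|U_{\nu}^{2}$ whenever this sum is finite.
If $U$ contains only degrees at least two, then
\begin{equation}\label{high}
 \E\nabla U=0,\qquad 2\,\E U^{2}\ \le\ \E\|\nabla U\|^{2}\ \le\ \tfrac12\sum_{\nu}|\nu|^{2}U_{\nu}^{2}.
\end{equation}
For $U$ in the domain of $\OU$, the last sum equals $\E(\OU U)^{2}$.

Finally, let $Z''_{j}=\alpha_{j}Z_{j}+\beta_{j}Z'_{j}$ with $\alpha_{j},\beta_{j}\ge0$ and $\alpha_{j}^{2}+\beta_{j}^{2}=1$.
Mehler's formula states that, for square integrable $w=\sum_{\nu}w_{\nu}H_{\nu}$,
\begin{equation}\label{Mehler}
 \E\,w(Z'')\,w(Z)=\sum_{\nu}w_{\nu}^{2}\prod_{j}\alpha_{j}^{\nu_{j}} .
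\end{equation}
All terms of this sum are nonnegative.

\subsection{An elementary inequality}

\begin{lemma}\label{Lelem}
If $0\le c\le1$ and $0\le s\le c(1-c)/2$, then
\[
 \frac{c^{2}(3-c)}{4}+\frac23\Bigl(1-\frac c2\Bigr)^{2}s\ \ge\ \frac35\Bigl(c^{2}+s-\frac25c^{3}\Bigr).
\]
\end{lemma}

\begin{proof}
The difference of the two sides equals
\[
 \frac{c^{2}(15-c)}{100}+s\Bigl(\frac1{15}-\frac{2c}{3}+\frac{c^{2}}{6}\Bigr).
\]
It is affine in $s$ and nonnegative at $s=0$.
At $s=c(1-c)/2$ it equals $c\,Q(c)/300$ with
\[
 Q(c)=10-65c+122c^{2}-25c^{3}.
\]
For $c\le1/2$, it holds $Q(c)\ge10-65c+109.5\,c^{2}>0$, because $65^{2}=4225<4380$.
For $c\in[1/2,1]$, it holds $Q(c)\ge10-65c+97c^{2}$.
This quadratic increases on $[1/2,1]$ and equals $7/4$ at $c=1/2$.
\end{proof}

\end{document}
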